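\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\im{{\rm Im}\,}
\def\re{{\rm Re}\,}
\def\Mc{{\cal M}_+}
\def\Mn{{\cal M}_0}
\begin{document}

\begin{center}
{\Large\bf A Lower Bound on the Electron Electric Dipole Moment\\[2mm]
in Focus Point Supersymmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We derive a closed-form lower bound on the electron electric dipole moment induced by the phase $\phi_\mu$ when the sleptons are heavy. Individual diagrams have both signs, but we prove, to leading order in electroweak breaking, that the one-loop sum and the non-decoupling two-loop sum always add. The total has a floor which no choice of $\tan\beta$ or $M_2/|\mu|$ can remove. For slepton mass $m_L$ and $M=\max(M_2,|\mu|)\sim1$ TeV, the present experimental limit gives $|\sin\phi_\mu|\lesssim10^{-3}\,m_LM/{\rm TeV}^2$, up to a trilinear term which we also bound. Together with the Higgs mass, this closes the focus point window of moderate $\phi_\mu$ and moderate fine-tuning.
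\end{abstract}

\newpage

The electric dipole moments (EDM) of the electron and the neutron are the main obstacle to large CP violating phases in the minimal supergravity (SUGRA) model. There are two standard ways around it. Different diagrams may cancel \cite{IN}, or the sfermions may be heavy, which costs little fine-tuning in the focus point scenario \cite{FMM}. Chattopadhyay, Ibrahim and Roy \cite{CIR} combined the two in a one-loop numerical study. They found a window with $|\phi_\mu|=0.1-0.2$ and fine-tuning $C=100-200$ near $\tan\beta=5$, which narrows at larger $\tan\beta$. Similar conclusions were reached in ref.~\cite{FMS}.

The experimental limit has since improved by a factor of a thousand, to \cite{JILA}
\be
|d^e|<4.1\times10^{-30}\ e\,{\rm cm}.
\label{limit}
\ee
At this level one must include the two-loop Barr--Zee diagrams with chargino and neutralino loops \cite{BZ,GR}, which survive when the sfermions decouple. Cesarotti et al.\ \cite{Ces} obtained separate exclusion plots from the one-loop and the two-loop terms, and confronted the former with the Higgs mass. Kaneta et al.\ \cite{Kan} evaluated both orders on four benchmark planes of the SUGRA model. They found limits of $(0.001-0.1)\pi$ on $\phi_\mu$, and noted that the chargino and neutralino terms tend to cancel. More recent numerical studies can be found in ref.~\cite{recent}.

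Such analyses cannot exclude a cancellation elsewhere in the parameter space. This matters because a zero of the coefficient of $\sin\phi_\mu$ would allow any value of that phase. There are partial indications against it. The one-loop coefficient was found not to vanish for degenerate sleptons and unified gaugino masses \cite{PRS}. Giudice and Romanino \cite{GR} observed numerically that the two-loop $WW$ diagram opposes the other two-loop diagrams without reversing their sum. For the muon magnetic moment the one-loop and two-loop chargino terms were found to have the same sign \cite{HSW}. On the other hand, with slepton flavour violation the two orders can interfere either way \cite{AHZ}. To our knowledge no lower bound on the total has been established.

Here we prove one. The coefficient of $\sin\phi_\mu$ has no zero in the heavy slepton region, and it obeys the inequality (\ref{main}) below. This gives an upper limit on $\phi_\mu$ for every $\tan\beta$, every ratio $M_2/|\mu|$ and every phase of $A_0$, with all cancellations allowed for. At $M=1$ TeV the $\tan\beta$-independent form of the limit is within about 15\% of the best possible. The proof applies to the full one-loop amplitude plus all the two-loop diagrams that survive for heavy scalars, each at leading order in the Higgs vacuum expectation value. The remaining corrections are estimated, not bounded.

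We first specify the spectrum. The next two sections bound the one-loop and two-loop contributions and fix their relative sign. We then derive the limits on the phases and end with a summary.
\bigskip

\noindent {\bf Focus Point Spectrum and Fine-tuning:}
\medskip

\nobreak
We take $v_1=v\cos\beta$ and $v_2=v\sin\beta$ real, with $v=174$ GeV. The gaugino masses $M_1$ and $M_2$ are real and positive, and $\mu=|\mu|e^{i\phi_\mu}$ at the electroweak scale. There is no slepton flavour mixing. The chargino mass matrix, with rows $(\tilde W^-,\tilde H_1^-)$ and columns $(\tilde W^+,\tilde H_2^+)$, is
\be
\Mc=\begin{pmatrix}M_2&gv_2\\ gv_1&\mu\end{pmatrix}.
\ee
The neutralino mass matrix in the basis $(\tilde B,\tilde W^3,\tilde H_1^0,\tilde H_2^0)$ is
\be
\Mn=\begin{pmatrix}
M_1&0&-g'v_1/\sqrt2&g'v_2/\sqrt2\\
0&M_2&gv_1/\sqrt2&-gv_2/\sqrt2\\
-g'v_1/\sqrt2&gv_1/\sqrt2&0&-\mu\\
g'v_2/\sqrt2&-gv_2/\sqrt2&-\mu&0\end{pmatrix}.
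\ee
We write $\Mc=U^T{\rm diag}(m_i)V$ and $\Mn=N^T{\rm diag}(n_j)N$, with $m_i,n_j\geq0$.

Let $m_L$ and $m_R$ be the left and right selectron masses, and let $M=\max(M_2,|\mu|)$. We assume
\be
\min(M_2,|\mu|)\geq m_h,\qquad M\geq3m_h,\qquad m_L>M,
\label{hyp1}
\ee
where $m_h=125$ GeV. The first condition is only slightly stronger than the LEP chargino limit. The second follows from the LHC gluino limit when the gaugino masses are unified. We also use
\be
M_1={5\over3}\tan^2\theta_W\,M_2,\qquad {3\over4}\leq\lambda\equiv{m_L^2\over m_R^2}\leq{2\over\sqrt3}.
\label{hyp2}
\ee
In the SUGRA model $m_L^2\simeq m_0^2+0.5M_{1/2}^2$ and $m_R^2\simeq m_0^2+0.15M_{1/2}^2$, so (\ref{hyp2}) holds for $m_0\geq1.5M_{1/2}$. These two relations only fix one constant in the proof, and we shall give its general form.

The ratio of $M_2$ and $|\mu|$ enters through
\be
\rho={\min(M_2^2,|\mu|^2)\over M^2},\qquad
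f={\ln(1/\rho)\over1-\rho}\geq1,\qquad
L=\sqrt\rho\,f\leq1 .
\label{fL}
\ee
The last inequality holds because $L=\xi/\sinh\xi$ with $\rho=e^{-2\xi}$.

The fine-tuning parameter $C$ of ref.~\cite{CIR} is the largest logarithmic derivative of $m_Z^2$ with respect to the input mass parameters. The derivative with respect to $\mu$ gives $C\gtrsim4|\mu|^2/m_Z^2$. The window found there has $C\leq200$ and $M_{1/2}\leq500$ GeV, and therefore lies at
\be
M\leq0.65\ {\rm TeV}.
\label{window}
\ee
Since the focus point can make $C$ insensitive to $m_0$, we impose no fine-tuning limit on $m_0$. For numerical values we take $\alpha=1/128$, $s_W^2\equiv\sin^2\theta_W=0.231$ and $c_W^2=1-s_W^2$.
\bigskip

\noindent {\bf One-loop EDM of Electron:}
\medskip

\nobreak
Sign conventions for the EDM differ between papers, so we tie ours to the magnetic moment. Let ${\cal D}$ be the complex coefficient of $\bar e\sigma_{\mu\nu}P_Le\,F^{\mu\nu}$, normalised so that the anomalous magnetic moment is $a_e=2m_e\re{\cal D}$. We define $d=-\im{\cal D}$, so that $|d^e|=e|d|$.

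To first order in $v$ there are five one-loop diagrams \cite{Moroi,PRS}. With their loop functions in integral form, they give
\be
{\cal D}_1={m_e\over16\pi^2}\left[\mu^*\tan\beta\;S-g'^2M_1A_eS_A\right]+\mbox{real terms},
\label{D1}
\ee
where
\begin{align}
S&=\int_0^\infty{dt\over|\mu|^2+t}\left\{{g^2M_2\over M_2^2+t}\,{z_L^3-{1\over2}z_L^2(1-z_L)\over m_L^2}\right.\nonumber\\
&\qquad\qquad\left.+{g'^2M_1\over M_1^2+t}\left[{z_L^2(1-z_L)\over2m_L^2}-{z_R^2(1-z_R)\over m_R^2}\right]\right\}+g'^2M_1S_A,
\label{S}\\
S_A&=\int_0^1{z(1-z)^2\,dz\over[zM_1^2+(1-z)m_L^2][zM_1^2+(1-z)m_R^2]},
\qquad 0<S_A\leq{1\over2m_L^2m_R^2},
\label{SA}
\end{align}
and $z_{L,R}=m_{L,R}^2/(m_{L,R}^2+t)$. The $z_L^3$ term is the chargino diagram and the others are neutralino diagrams. The upper bound in (\ref{SA}) follows by dropping $M_1^2$ from the denominators.

For equal masses and $\mu>0$, eq.~(\ref{D1}) reproduces the standard positive result $a_e=(5g^2+g'^2)m_e^2\tan\beta/192\pi^2M^2$ \cite{Moroi}. It contains $\mu^*$ rather than $\mu$ because the left-handed fields $e$ and $e^c$ couple to the left-handed $\tilde W^+$ and $\tilde H_1^-$, whose Euclidean propagator is $(\Mc^\dagger\Mc+p^2)^{-1}\Mc^\dagger$.

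Two terms in (\ref{S}) are negative. To control them we compare the bino factors with the wino factors. Each of the following ratios is monotonic in $t$, and so is bounded by its values at $t=0$ and $t=\infty$:
\begin{align}
{g'^2M_1/(M_1^2+t)\over g^2M_2/(M_2^2+t)}&\leq k_1\equiv\tan^2\theta_W\max\left({M_1\over M_2},{M_2\over M_1}\right),\\
{z_R^2(1-z_R)/m_R^2\over z_L^2(1-z_L)/m_L^2}={1\over\lambda}\left({m_L^2+t\over m_R^2+t}\right)^3&\leq k_2\equiv\max(\lambda^2,\lambda^{-1}).
\end{align}
Put $k={1\over2}+k_1(k_2-{1\over2})$. Dropping the positive term $S_A$, we get
\be
S\geq{g^2M_2\over m_L^2}\int_0^\infty dt\,{z_L^3-kz_L^2(1-z_L)\over(M_2^2+t)(|\mu|^2+t)}
\geq{g^2M_2f\over m_L^2M^2}\left[1-\left(1+{k\over3}\right)\langle1-z_L^3\rangle\right].
\ee
The second step uses $3z^2(1-z)\leq1-z^3$. The average is taken with the weight $1/(M_2^2+t)(|\mu|^2+t)$, whose integral is $f/M^2$.

This weight equals $1/(M^2+t)^2$ times a non-increasing function of $t$, whereas $1-z_L^3$ increases with $t$. By Chebyshev's integral inequality, the average can only grow if we replace the weight by $1/(M^2+t)^2$. For that weight the probability of $z_L\leq\zeta$ is $r\zeta/(1-\zeta+r\zeta)$, where $r=M^2/m_L^2$. Hence
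\be
\langle1-z_L^3\rangle\leq3r\int_0^1{\zeta^3\,d\zeta\over1-\zeta+r\zeta}.
\ee
The one-loop EDM therefore has the form
\be
d_1=K\left[X_1\sin\phi_\mu+\tan^2\theta_W\,M_1S_A\,\im A_e\right],\qquad K={g^2m_e\over16\pi^2},
\label{d1}
\ee
with
\be
X_1\geq{\kappa L\tan\beta\over m_L^2},\qquad
\kappa=1-(3+k)\,r\int_0^1{\zeta^3\,d\zeta\over1-\zeta+r\zeta}.
\label{X1}
\ee

Eq.~(\ref{hyp2}) gives $k_1=3/5$ and $k_2\leq4/3$, so that $k\leq1$. We set $k=1$ from now on. For $r<1$ one has $r/(1-\zeta+r\zeta)<1$, and thus $\kappa>0$ whenever $m_L>M$. So the neutralinos cannot cancel the chargino term proportional to $\sin\phi_\mu$. For $m_L/M=3,5,10$ one finds $\kappa=0.52,0.72,0.88$, and (\ref{X1}) becomes an equality as $m_L/M\to\infty$. For any other positive $M_1/M_2$ and any $\lambda$, the results below hold with the general $k$ as long as $\kappa>0$.
\bigskip

\noindent {\bf Two-loop EDM of Electron:}
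\medskip

\nobreak
The diagrams that survive for heavy scalars have a chargino or neutralino loop joined to the electron by $\gamma h$, $Zh$ or $WW$. They are given in eqs.~(6)--(8) of ref.~\cite{GR}. The function $j(r,s)$ used there equals $\int_0^\infty q\,dq/[(q+1)(q+r)(q+s)]$. With $u=x(1-x)$ and $\Delta=uq$, that result reads
\be
d_2=-\eta\,{\alpha m_e\over32\pi^3v^2}\int_0^1\!dx\int_0^\infty\!dq\left[{T_\gamma\over q+m_h^2}
+{1-4s_W^2\over8s_W^2c_W^2}\,{q\,T_Z\over(q+m_h^2)(q+m_Z^2)}+{x\,T_W\over s_W^2(q+m_W^2)}\right].
\label{GR}
\ee
The overall sign $\eta=\pm1$ converts it to our convention and will be fixed below. The three sums are
\begin{align}
T_\gamma&=\sum_i{m_i\,\im\tilde Y_{ii}\over\Delta+m_i^2},\qquad
T_Z=\sum_{ij}{m_i\,\im(\tilde Y_{ij}G^R_{ji}-\tilde Y^*_{ji}G^L_{ji})\over\Delta+xm_i^2+(1-x)m_j^2},\nonumber\\
T_W&=\sum_{ij}{m_in_j\,\im(C^L_{ij}C^{R*}_{ij})\over\Delta+xm_i^2+(1-x)n_j^2}.
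\end{align}
Here $Y$ is the off-diagonal part of $\Mc$ and $\tilde Y=VY^\dagger U^T$. The $Z$ couplings are $G^L=V\Gamma V^\dagger$ and $G^R=U^*\Gamma U^T$, with $\Gamma={3\over4}-s_W^2+{1\over4}\sigma_3$. The $W$ couplings are $C^L=VPN^\dagger$ and $C^R=U^*RN^T$, with
\be
P=\begin{pmatrix}0&-1&0&0\\0&0&0&1/\sqrt2\end{pmatrix},\qquad
R=\begin{pmatrix}0&-1&0&0\\0&0&-1/\sqrt2&0\end{pmatrix}.
\ee

We evaluate the sums to order $v^2$ before integrating, so that their signs can be read off at each $x$ and $q$. Define
\begin{align}
&D_{1,2}=M_{1,2}^2+\Delta,\qquad D_\mu=|\mu|^2+\Delta,\qquad J=g^2v_1v_2M_2|\mu|\sin\phi_\mu,\nonumber\\
&\Pi=[xD_2+(1-x)D_\mu][(1-x)D_2+xD_\mu]=D_2D_\mu+u(D_2-D_\mu)^2 .
\end{align}
For a $2\times2$ matrix one has the identity
\be
E\equiv\Mc(\Mc^\dagger\Mc+\Delta)^{-1}={\det\Mc\;{\rm adj}(\Mc^\dagger)+\Delta\Mc\over(m_1^2+\Delta)(m_2^2+\Delta)}.
\ee
To leading order it gives
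\be
gv_2\,\im E_{12}=gv_1\,\im E_{21}=-{J\over D_2D_\mu},
\label{imE}
\ee
and therefore
\be
T_\gamma=\im{\rm Tr}(Y^\dagger E)=-{2J\over D_2D_\mu}.
\label{Tg}
\ee

We can now fix $\eta$. Consider the couplings $-h(y\,\bar eP_Le+y_\chi\bar\chi P_L\chi+{\rm H.C.})$, where $\chi$ has unit charge and real mass $m_\chi$. The $\gamma h$ diagram gives
\be
{\cal D}=-{\alpha\,y\,m_\chi\over16\pi^3}\int_0^1dx\int_0^\infty dq\,
{(1-2u)\,\re y_\chi+i\,\im y_\chi\over(q+m_h^2)(\Delta+m_\chi^2)}.
\label{sign}
\ee
Each sign in this expression is independent of the EDM convention. Chirality requires the factor $y$ rather than $y^*$. The overall minus sign is the known negative contribution of a scalar with like-sign couplings to the magnetic moment \cite{CCCK}. The relative sign in the numerator follows from eqs.~(11) and (23) of ref.~\cite{NR}, where the EDM is proportional to $\re y\,\im y_\chi+(1-2u)\,\im y\,\re y_\chi$. In our case $y=m_e/\sqrt2v$ and $y_{\chi_i}=\tilde Y^*_{ii}/\sqrt2v$. Then $d=-\im{\cal D}$ is the first term of (\ref{GR}) with
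\be
\eta=+1 .
\ee

In $T_Z$, the part of $\Gamma$ proportional to the unit matrix contributes $2({3\over4}-s_W^2)T_\gamma$. For the $\sigma_3$ part we use a Schwinger parameter to write the denominator as an integral of products $p(m_i^2)\tilde p(m_j^2)$. The $G^R$ and $G^L$ sums then become
\be
{\rm Tr}\left[Y^\dagger\tilde p(\Mc\Mc^\dagger)\sigma_3\Mc\,p(\Mc^\dagger\Mc)\right],\qquad
{\rm Tr}\left[Y\tilde p(\Mc^\dagger\Mc)\sigma_3\,p(\Mc^\dagger\Mc)\Mc^\dagger\right].
\ee
We commute $\sigma_3$ to the left of $\tilde p$. The reordered terms have imaginary parts proportional to $v_2\im E_{12}-v_1\im E_{21}$, which vanishes by (\ref{imE}). For a $2\times2$ matrix $H$, the commutator $[\tilde p(H),\sigma_3]$ equals $[H,\sigma_3]$ times the divided difference of $\tilde p$ at the eigenvalues. The off-diagonal entries are $(\Mc\Mc^\dagger)_{12}=g(v_1M_2+v_2\mu^*)$ and $(\Mc^\dagger\Mc)_{12}=g(v_2M_2+v_1\mu)$. So the imaginary parts of the two traces are, respectively,
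\be
\pm2J\,{[p(M_2^2)-p(|\mu|^2)]\,[\tilde p(M_2^2)-\tilde p(|\mu|^2)]\over M_2^2-|\mu|^2}.
\ee
Doing the Schwinger integral we obtain
\be
T_Z=-{4J\,\Omega_Z\over D_2D_\mu},\qquad
\Omega_Z={3\over4}-s_W^2-{u(D_2^2-D_\mu^2)\over4\Pi}>{1\over2}-s_W^2 .
\label{TZ}
\ee
The inequality holds because $\Pi-u(D_2^2-D_\mu^2)=D_\mu[(1-2u)D_2+2uD_\mu]>0$.

For $T_W$ we avoid diagonalising $\Mn$ by introducing
\be
\Sigma=R^T\Mc-\Mn P^T,\qquad \Sigma'=\Mn^\dagger R^T-P^T\Mc^\dagger .
\ee
These matrices vanish when the electroweak symmetry is unbroken. Their only nonzero entries are
\be
(\Sigma_{12},\Sigma_{22},\Sigma_{41})=-v_2\left({g'\over2},{g\over2},{g\over\sqrt2}\right),\qquad
(\Sigma'_{12},\Sigma'_{22},\Sigma'_{31})=v_1\left({g'\over2},{g\over2},-{g\over\sqrt2}\right).
\label{Sig}
\ee
In the mass basis they become
\begin{align}
\hat\Sigma_{ji}&=(N^*\Sigma V^\dagger)_{ji}=m_iC^{R*}_{ij}-n_jC^{L*}_{ij},\nonumber\\
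\hat\Sigma'_{ji}&=(N\Sigma'U^T)_{ji}=n_jC^{R*}_{ij}-m_iC^{L*}_{ij}.
\end{align}
This gives the exact relation
\be
(m_i^2-n_j^2)\,\im(C^L_{ij}C^{R*}_{ij})=-\im(\hat\Sigma_{ji}\hat\Sigma'^*_{ji}).
\label{ward}
\ee
We now split the denominator of $T_W$ as
\be
{1\over\Delta+xm_i^2+(1-x)n_j^2}={1\over\Delta+m_i^2}
+{(1-x)(m_i^2-n_j^2)\over(\Delta+m_i^2)[\Delta+xm_i^2+(1-x)n_j^2]}.
\ee
The first piece contributes $\im{\rm Tr}(P\Mn^\dagger R^TE)$. Since ${\rm Tr}(PP^T\Mc^\dagger E)$ is real, this equals $\im{\rm Tr}(P\Sigma'E)=-{1\over2}gv_1\im E_{21}$. By (\ref{ward}) the second piece is explicitly of order $v^2$, so it can be evaluated with unmixed states. According to (\ref{Sig}), the charged wino then pairs with the neutral higgsinos, and the charged higgsino pairs with the neutral wino and the bino. The result is
\begin{align}
{T_W\over J}={1\over2D_2D_\mu}&-{1-x\over2D_2[xD_2+(1-x)D_\mu]}-{1-x\over4D_\mu[xD_\mu+(1-x)D_2]}\nonumber\\
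&-{M_1\tan^2\theta_W\over M_2}\,{1-x\over4D_\mu[xD_\mu+(1-x)D_1]}.
\end{align}
Because $\Delta$ is symmetric under $x\to1-x$, we may replace $xT_W$ in (\ref{GR}) by $J(1-\Omega_W)/4D_2D_\mu$, where
\be
\Omega_W={u(D_2+2D_\mu)(D_2+D_\mu)\over2\Pi}+{M_1\tan^2\theta_W\over M_2}\,{uD_2\over xD_\mu+(1-x)D_1}\geq2u .
\label{OW}
\ee
The inequality follows from $\Pi\leq(D_2+D_\mu)^2/4$.

Collecting the three terms, and writing $w=1/8s_W^2=0.54$, we have
\be
d_2=KX_2\sin\phi_\mu,\qquad X_2={\alpha\over2\pi}\,{\sin2\beta\over M_2|\mu|}\,I,
\label{d2}
\ee
\be
I=\int_0^1\!dx\int_0^\infty\!dq\;\sigma\left[{1\over q+m_h^2}-{w(1-\Omega_W)\over q+m_W^2}
+{1-4s_W^2\over4s_W^2c_W^2}\,{q\,\Omega_Z\over(q+m_h^2)(q+m_Z^2)}\right],
\label{I}
\ee
where $\sigma=M_2^2|\mu|^2/D_2D_\mu$. As a check, at $q=0$ the wino part of ${1\over4}\int dx\,(1-\Omega_W)$ equals $\tau[(\tau-1)(\tau-7)+2(\tau+2)\ln\tau]/8(\tau-1)^3$, with $\tau=M_2^2/|\mu|^2$. This is the coefficient of the leading logarithm in eq.~(22e) of ref.~\cite{GR}.

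To bound $I$ we drop the $Z$ term, which is positive, and use (\ref{OW}). We then replace $m_W$ by $m_h$ and bound the difference using $\sigma\leq1$:
\be
I\geq\int_0^1dx\,(1-w+2wu)\int_0^\infty{\sigma\,dq\over q+m_h^2}-{2w\over3}\ln{m_h^2\over m_W^2}.
\ee
The function $\sigma(q)$ decreases from 1 to 0. Integration by parts and partial fractions give
\be
\int_0^\infty{\sigma\,dq\over q+m_h^2}=\int_0^\infty dq\,(-\sigma')\ln\left(1+{q\over m_h^2}\right)
\geq\int_0^\infty dq\,(-\sigma')\ln{q\over m_h^2}=\ell-f-\ln u,
\label{parts}
\ee
where $\ell=\ln(M^2/m_h^2)$. The $x$ integrals of $u$, $-\ln u$ and $-u\ln u$ are $1/6$, $2$ and $5/18$. Hence
\be
I\geq I_0\equiv\left(1-{2w\over3}\right)(\ell-f)+2-{13w\over9}-{2w\over3}\ln{m_h^2\over m_W^2}
=0.64\,(\ell-f)+0.90 .
\ee

Now $\sigma$ increases with both $M_2$ and $|\mu|$, so by the last equality in (\ref{parts}) $\ell-f$ does too. Its minimum in the region (\ref{hyp1}) is thus reached at the masses $(m_h,3m_h)$, where it equals $-(\ln9)/8$. It follows that $I_0>0.72$. Let $F$ be the value of $I_0$ at $f=1$,
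\be
F=0.64\ln{M^2\over m_h^2}+0.26 .
\ee
Then $fI_0-F=(f-1)(I_0-0.64)\geq0$. Since $M_2|\mu|=LM^2/f$, we arrive at
\be
X_2\geq{\alpha\over2\pi}\,{F\sin2\beta\over LM^2}>0 .
\label{X2}
\ee
\bigskip

\noindent {\bf Limits on the Phases:}
\medskip

\nobreak
By (\ref{X1}) and (\ref{X2}) the one-loop and two-loop terms have the same sign. Moreover, whatever lowers one of the two bounds at fixed $m_L$ and $M$ raises the other. The first is proportional to $L\tan\beta$ and the second to $\sin2\beta/L$, and the product of these factors is $2\sin^2\beta$. The inequality of the arithmetic and geometric means then gives our main result,
\be
X_1+X_2\;\geq\;{\kappa L\tan\beta\over m_L^2}+{\alpha\over2\pi}\,{F\sin2\beta\over LM^2}
\;\geq\;{2\sin\beta\over m_LM}\sqrt{\alpha\kappa F\over\pi}.
\label{main}
\ee
For $\tan\beta\geq1$ the factor $\sin\beta$ lies between $1/\sqrt2$ and 1. So the floor falls only as the first power of the slepton mass.

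Little is lost in this bound. Take $M_2=|\mu|=1$ TeV and $m_L\gg M$, where (\ref{X1}) is saturated. The $\gamma h$ term of $I$ is then close to $\ell+1=5.2$, and the wino $WW$ term is close to $-w[{1\over2}\ln(M^2/m_W^2)+{2\over3}]=-1.7$. The $Z$ and bino terms add about $0.4$. Thus $I\simeq3.9$, compared with $F=2.9$. At the value of $\tan\beta$ where $X_1=X_2$, the true sum exceeds the right side of (\ref{main}) by $\sqrt{I/F}$, i.e.\ by about 15\%.

We have $K=2.7\times10^{-26}\ {\rm TeV^2\,cm}$. Allowing the $A_e$ term in (\ref{d1}) its most favourable sign and size, the limit (\ref{limit}) implies
\be
|\sin\phi_\mu|\leq{1.5\times10^{-4}\,(1+\epsilon)\over X_1+X_2},\qquad
\epsilon=1.0\times10^3\,{M_1|\im A_e|\over m_L^2m_R^2}.
\label{phase}
\ee
Here and below all masses are in TeV. The factor $1+\epsilon$ is the most that the cancellation between the two phases \cite{IN,CIR} can achieve. From (\ref{main}) and (\ref{X2}) we obtain
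\begin{align}
|\sin\phi_\mu|&\leq1.5\times10^{-3}\,(1+\epsilon)\,{m_LM\over\sin\beta\sqrt{\kappa F}},
\label{anytb}\\
|\sin\phi_\mu|&\leq0.12\,(1+\epsilon)\,{M^2\over F\sin2\beta}.
\label{anym}
\end{align}
Both hold for any ratio $M_2/|\mu|$ consistent with (\ref{hyp1}). We have not used the neutron EDM, which can only reduce the allowed region further.

Table 1 evaluates these formulae at $M=1$ TeV. The phase of $A_0$ is much less restricted than $\phi_\mu$. For $\phi_\mu=0$, eq.~(\ref{d1}) satisfies (\ref{limit}) for any $\phi_{A_0}$ as soon as $\epsilon\leq1$. For the parameters of the table this requires only $m_L\geq8$ TeV.

\begin{table}[hbt]
\centering
\begin{tabular}{ccc|ccc}
\hline
$m_L$ (TeV)&$\kappa$&$\epsilon$&$\tan\beta=5$&$\tan\beta=10$&any $\tan\beta\geq2$\\
\hline
5&0.72&4.0&0.0052&0.0026&0.029\\
10&0.88&0.50&0.0050&0.0025&0.016\\
20&0.96&0.06&0.012&0.0065&0.022\\
50&0.99&0.004&0.045&0.032&0.050\\
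\hline
\end{tabular}
\caption{Upper limits on $|\sin\phi_\mu|$ for $M=1$ TeV, $m_R=m_L$, $|A_e|\leq m_L$ and any phase of $A_e$. The columns at fixed $\tan\beta$ use $M_2=|\mu|$ in the first inequality of (\ref{main}). The last column is eq.~(\ref{anytb}).}
\end{table}

We now return to the window of ref.~\cite{CIR}. With the limit $4.3\times10^{-27}\,e$\,cm used there, $m_L=2$ TeV, $\tan\beta=5$ and $\kappa L\simeq0.7$, eq.~(\ref{X1}) gives $|\sin\phi_\mu|\lesssim0.2$ for real $A_e$. This agrees with their numerical result.

To see whether the window can be moved to larger $m_0$, take $\tan\beta\geq5$, $m_L\geq3M$ and $|A_e|\leq3m_R$, with $M$ as in (\ref{window}). Then $L\geq0.65$, and $M/\sqrt F$ is largest at $M=0.65$, where $F=2.37$. We use (\ref{anytb}) for the part of (\ref{phase}) independent of $\epsilon$, and (\ref{X1}) for the part proportional to $\epsilon$. This gives
\be
|\sin\phi_\mu|\leq6.6\times10^{-4}\,{m_L\over\sqrt\kappa}+0.075\,{M\over\kappa\,m_L}.
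\ee
The second term never exceeds $0.05$ and falls like $1/m_L$. The sum stays below $0.1$ up to $m_L=150$ TeV. For heavier sleptons $\epsilon$ is negligible, and (\ref{anym}) allows the value $0.1$ only if $\sin2\beta<0.22$. Therefore
\be
|\sin\phi_\mu|\geq0.1\quad\mbox{requires both}\quad m_L>150\ {\rm TeV}\quad\mbox{and}\quad\tan\beta>9 .
\label{corner}
\ee

The Higgs mass excludes this corner. At the focus point the squared stop masses are about $2m_0^2/3$ and $m_0^2/3$, so (\ref{corner}) puts the geometric mean of the stop masses above 100 TeV. For TeV-scale gauginos and higgsinos, the measured Higgs mass requires a scalar mass scale below 100 TeV already for $\tan\beta>4$, and about 10 TeV at most for $\tan\beta>10$ \cite{Higgs}. Thus no increase of $m_0$ reopens the window.

Finally we estimate the effects omitted from (\ref{D1}) and (\ref{I}). These estimates are not part of the proof.
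\begin{enumerate}
\item[i)] Higher orders in gaugino-higgsino mixing have relative size $m_Z^2/M_2|\mu|$. The running of the couplings and of the dipole operator should rescale $X_1$ and $X_2$ by $10-20$\%. Our numerical limits carry this uncertainty.
\item[ii)] Barr--Zee diagrams with charginos and heavy Higgs bosons \cite{heavy} are of order $(\alpha/\pi s_W^2)(m_L^2/m_A^2)\ln(m_A^2/M^2)$ relative to $X_1$. This is about 5\% for $m_A\simeq m_L=10M$. In the SUGRA model $m_A$ is comparable to $m_0$ unless $\tan\beta$ approaches 50. If $m_A\ll m_0$, these diagrams and the electron-nucleon interaction from heavy Higgs exchange must be added.
\item[iii)] Stop loops \cite{CKP} shift the limit on $\sin\phi_\mu$ by an amount of order $(\alpha h_t^2/\pi g^2)\,|\mu A_t|/(L\,m_{\tilde t_1}m_{\tilde t_2})$, where $h_t$ is the top Yukawa coupling. This is about $10^{-3}$ or less for $|\mu|=1$ TeV and $|A_t|=m_0=10$ TeV.
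\item[iv)] Two-loop running with a complex $A_0$ gives small phases to the gaugino masses \cite{OPRS}. The phase of $M_2$ is absorbed in our definition of $\phi_\mu$. The small relative phase of $M_1$ affects only the subleading bino terms.
\end{enumerate}
\bigskip

\noindent {\bf Summary:}
\medskip

\nobreak
We have shown that the coefficient of $\sin\phi_\mu$ in the electron EDM cannot vanish in the heavy slepton region of the minimal SUGRA model, to leading order in electroweak breaking. The neutralinos cannot cancel the charginos, the $WW$ diagram cannot cancel the $\gamma h$ diagram, and the one-loop and two-loop sums add. Their total obeys the bound (\ref{main}), which falls only as $1/m_LM$ whatever the values of $\tan\beta$ and $M_2/|\mu|$. The phase of $A_0$ can relax the resulting limit on $\phi_\mu$ by at most the factor $1+\epsilon$ of eq.~(\ref{phase}). For $M=1$ TeV, $\tan\beta\geq2$, $|A_e|\leq m_L$ and sleptons of $10-20$ TeV, the limit is $|\sin\phi_\mu|\lesssim0.02$. At the fine-tuning level considered in ref.~\cite{CIR}, a phase of $0.1$ would need sleptons above 150 TeV together with $\tan\beta>9$, which the Higgs mass forbids.

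\end{document}
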